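# Sharp rates and Gaussian fluctuations for annihilating particles in a turbulent flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ particles in $\mathbb R^3$ that are advected by an incompressible white-in-time velocity field and annihilate in pairs at distance $1/N$. Flandoli and Huang proved a law of large numbers, without a rate, assuming positive molecular diffusivity, a finite reaction rate, and a smooth compactly supported velocity covariance. We allow zero molecular diffusivity, instantaneous reaction, and continuous covariances with any power-law decay. In this generality we prove the sharp rate of convergence, a local law, and a non-equilibrium functional central limit theorem. The fluctuations change character when the covariance decays like $|x|^{-1}$.

## 1. Model and results

### 1.1 The model

Fix $T<\infty$ and a bounded probability density $f_0$ on $\mathbb R^3$. Put $\Gamma=\|f_0\|_\infty$ and $\varepsilon=1/N$. Let $P_t=e^{t\Delta/2}$, with kernel $p_t$, and let $B_r$ be the open ball of radius $r$ about $0$.

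**Motion.** Let $Q:\mathbb R^3\to\mathbb R^{3\times3}$ be a continuous covariance function with divergence-free columns and $Q(x)=Q(-x)=Q(x)^{\mathsf T}$. Assume, for some $\gamma\in(0,1]$, that
$$Q(0)\le \mathrm{Id},\qquad |Q(x)|\le K(1+|x|)^{-\gamma}.\tag{1}$$
The free trajectories start independently with density $f_0$ and solve
$$dX_i=W(X_i/\varepsilon,dt)+(\mathrm{Id}-Q(0))^{1/2}dB^i,\qquad 1\le i\le N.\tag{2}$$
Here $W$ is Brownian in time with spatial covariance $Q$, and the $B^i$ are independent Brownian motions. Each $X_i$ is a standard Brownian motion.

Equation (2) is well posed in law if $Q\in C^2$ or $Q(0)<\mathrm{Id}$ [SV]. In general, $(X_i)$ denotes any subsequential limit in law, at fixed $N$, of the solutions with covariances
$$Q^{(n)}=(1-\tfrac1n)P_{u_n}Q,\qquad u_n\downarrow0,\quad \|P_{u_n}Q-Q\|_\infty\le \tfrac1n .$$
Such limits exist by tightness and solve the martingale problem for (2). So no choice is involved in the well-posed cases.

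**Reaction.** The kernel $V$ is of one of two types:

- *soft*: even, nonnegative, Hölder continuous, and zero outside $B_1$;
- *hard*: $+\infty$ on $B_1$ and zero outside.

Put $V_\varepsilon=\varepsilon^{-2}V(\cdot/\varepsilon)$ and $w_{ij}=X_i-X_j$. Take independent mean-one exponentials $\Theta_{ij}=\Theta_{ji}$, and set
$$\tau_{ij}=\inf\Big\{t:\int_0^tV_\varepsilon(w_{ij}(s))\,ds>\Theta_{ij}\Big\}.$$
At time $\tau_{ij}$, particles $i$ and $j$ die if both are alive. Ties are broken in any manner. Let $a_i(t)$ be the right-continuous indicator that $i$ is alive, and let $\mu_t=N^{-1}\sum_i a_i(t)\delta_{X_i(t)}$.

**Limit equation.** Put $A=\mathrm{Id}-Q$, so $0\le A\le2\,\mathrm{Id}$. With the convention $\infty\cdot0=0$, define
$$\beta=\beta(Q,V)=\inf\Big\{\int \nabla h\cdot A\nabla h+V(1-h)^2:\ h\in L^6,\ \nabla h\in L^2\Big\}.\tag{3}$$
Testing with $\min(1,1/|x|)$ gives $\beta\le8\pi$. Let $f$ be the bounded mild solution of
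$$\partial_tf=\tfrac12\Delta f-\beta f^2,\qquad f|_{t=0}=f_0,\tag{4}$$
and put $\eta_t=\mu_t-f_t\,dx$.

### 1.2 Previous results

For independent Brownian particles ($Q=0$), this scaling was first treated rigorously by Lang and Nguyen [LN]. Sznitman [Sz] proved propagation of chaos for hard annihilating spheres. Hammond and Rezakhanlou [HR] derived the Smoluchowski equations for soft coagulation and identified the rate through a cell problem.

With the flow, the best result I know is the main theorem of Flandoli and Huang [FH]. It states that $\mu\to f$ in probability if $Q$ is smooth, isotropic and compactly supported, $Q(0)<\mathrm{Id}$, $V$ is soft, and $f_0$ has compact support. Their notation corresponds to ours after the time change by $D=\sigma_0^2+\sigma^2$:
$$Q=\sigma^2\mathsf C(\xi\,\cdot)/D,\qquad V=R_0\theta/D,\qquad \overline{\mathcal R}=D\beta .$$
They express the hope that compact support of $\mathsf C$ can be removed. They reach hard spheres only by sending $R_0\to\infty$ after $N\to\infty$.

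Gaussian fluctuations are known for soft annihilation in one dimension [D], for annihilation through a membrane [CF], and for planar coagulation–fragmentation at equilibrium [RR]. Out of equilibrium, an Ornstein–Uhlenbeck limit is conjectured for Brownian coagulation; see [H, §8.3.4]. I know of no central limit theorem in the three-dimensional scaling above, even for $Q=0$.

### 1.3 The main theorem

Write $Y\prec b$, or $Y=O_\prec(b)$, if
$$\|Y\|_{L^p(\mathbb P)}\le C_{p,\vartheta}N^\vartheta b\quad\text{for all }p<\infty,\ \vartheta>0,$$
uniformly in all auxiliary parameters. Let $\psi^{t,\phi}$ solve
$$\partial_s\psi_s+\tfrac12\Delta\psi_s=2\beta f_s\psi_s\quad(s<t),\qquad\psi_t=\phi.\tag{5}$$

**Theorem.** *Assume (1), and let $V$ be soft or hard.*

**(a) Local law.** *For $N^{-1/3}\le r\le1$ and $x_0\in\mathbb R^3$,*
$$\sup_{t\le T}\ \sup_{|x-x_0|\le1}|P_{r^2}\eta_t(x)|\prec N^{-\gamma/2}r^{-3/2}.$$

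**(b) Sharp rate.** *For every Schwartz function $\phi$,*
$$\mathbb E\sup_{t\le T}|\langle\eta_t,\phi\rangle|^2\le CN^{-\gamma},\qquad \sup_{t\le T}|\mathbb E\langle\eta_t,\phi\rangle|\prec N^{-4\gamma/7}.$$
*The constants in (a) and (b) depend on the model only through $K,\gamma,\Gamma,T$.*

**(c) Central limit theorem.** *Suppose also that $N^\gamma Q(Nx)\to Q_\infty(x)$ locally uniformly on $\mathbb R^3\setminus\{0\}$, where $Q_\infty=0$ is allowed. Define*
$$\begin{aligned}\mathcal Q_s(\psi,\psi')={}&\mathbf 1_{\gamma=1}\int\big(f_s\nabla\psi\cdot\nabla\psi'+2\beta f_s^2\psi\psi'\big)\\&+\iint f_s(x)f_s(y)\,\nabla\psi(x)\cdot Q_\infty(x-y)\nabla\psi'(y)\,dx\,dy.\end{aligned}\tag{6}$$
*For Schwartz functions $\phi_1,\dots,\phi_k$, the process $(N^{\gamma/2}\langle\eta_t,\phi_j\rangle)_{j\le k}$ converges in law in $D([0,T];\mathbb R^k)$ to a continuous centred Gaussian process $(\zeta_t(\phi_j))_{j\le k}$. With $\psi=\psi^{t,\phi}$ and $\psi'=\psi^{t',\phi'}$, its covariance is*
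$$\mathbb E\,\zeta_t(\phi)\zeta_{t'}(\phi')=\mathbf 1_{\gamma=1}\mathrm{Cov}_{f_0}(\psi_0,\psi'_0)+\int_0^{t\wedge t'}\mathcal Q_s(\psi_s,\psi'_s)\,ds .$$

**Comparison with [FH].** We have $\mathbb E\sup_t\mu_t(B_R^c)\le\mathbb P(\sup_t|X_1|\ge R)$, which tends to $0$ as $R\to\infty$, uniformly in $N$. Hence (b) gives weak convergence of $\mu_t$, uniformly in $t$, in probability. This contains the theorem of [FH].

Their covariances have spectral density $g(|k|)(\mathrm{Id}-\hat k\otimes\hat k)$ with $g(|\cdot|)\in L^1\cap L^\infty$. The identity
$$\int_{S^2}(\mathrm{Id}-n\otimes n)e^{in\cdot y}dn=4\pi(\mathrm{Id}-\hat y\otimes\hat y)\frac{\sin|y|}{|y|}+O\big((1+|y|)^{-2}\big)$$
and the Riemann–Lebesgue lemma give $Q(x)=o(1/|x|)$. So this whole class, without compact support, is covered with $\gamma=1$ and $Q_\infty=0$.

**Sharpness.** For $\gamma=1$ the limiting variance is positive whenever $t>0$ and $\phi\ne0$. For $\gamma\le1$, take a small multiple of the spectral density $|k|^{\gamma-3}e^{-|k|^2}(\mathrm{Id}-\hat k\otimes\hat k)$. Then (c) applies, and the last term of $\mathcal Q_t(\phi,\phi)$ is positive unless $f_t\nabla\phi$ is curl-free. So the mean-square rate $N^{-\gamma}$ is optimal for every $\gamma$.

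There are thus three regimes. If $Q$ decays faster than $|x|^{-1}$, the flow enters the limit only through the transport and reaction coefficients. At decay $|x|^{-1}$ it adds a transport noise. At slower power-law decay only that noise survives.

**Hard spheres.** Let $Q$ be isotropic and put $a(|w|)=\hat w\cdot A(w)\hat w$. Cauchy–Schwarz along rays in (3) gives, for hard $V$,
$$\beta=4\pi\Big(\int_1^\infty\frac{dr}{r^2a(r)}\Big)^{-1}.$$
This is the two-particle formula of [GMW]. The theorem shows that it is the reaction rate of the many-particle system, also at zero molecular diffusivity.

**Method.** We use the two-particle corrector idea of [HR] and, as in [FH], comparison with the free trajectories. Incompressibility replaces heat kernel bounds, so no ellipticity constant enters. The main new step is to continue the corrector up to a mesoscopic time $\delta$. This gives a closed equation for $P_\delta\mu$ with error of order $\delta$. Feeding the resulting local law back into the same identity reduces the error to $\delta^2$, which is below the fluctuation scale. The notation $\prec$ and this style of bootstrap are borrowed from random matrix theory [EKY].

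## 2. Preliminaries

### 2.1 Conventions

Call a model *regular* if $Q$ is smooth with bounded derivatives, $Q(0)<\mathrm{Id}$, and $V$ is soft. In Sections 2–6 the particles follow a regular model $(Q_N,V_N)$ that satisfies (1) with $2K$ in place of $K$, and
$$\|Q_N-Q\|_\infty\le N^{-2},\qquad|\beta_N-\beta|\le N^{-1},\qquad\text{where }\beta_N=\beta(Q_N,V_N).\tag{7}$$
The objects $\beta$, $f$, $Q_\infty$ remain those of the given model, and we drop the subscript from $Q_N,V_N$. Section 7 transfers the results to the given model.

We may assume $N$ is large. Put
$$\ell=N^{-1/3},\qquad\rho=N^{-2/3},\qquad Q_\varepsilon=Q(\cdot/\varepsilon),\qquad A_\varepsilon=A(\cdot/\varepsilon),\qquad c_{ij}=\tfrac12(X_i+X_j).$$
The relation $\prec$ absorbs logarithms. It is stable under products, maxima over polynomially many indices, and integration over parameters (by Minkowski's inequality).

We have $0\le f\le\Gamma$. Duhamel's formula, started at $0$ and then at $s/2$, gives
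$$\|\nabla f_s\|_\infty\le Cs^{-1/2},\quad \|\nabla^2f_s\|_\infty+\|\partial_sf_s\|_\infty\le C/s,\quad\|P_uf_s-f_s\|_\infty\le C\min(1,u/s).\tag{8}$$

For $r\in[\ell,1]$ and $z\in\mathbb R^3$, let
$$\omega(x)=\omega_{r,z}(x)=r^{-3}(1+|x-z|/r)^{-4}.$$
Then $\|\omega\|_1\le C$ and $\omega(x+y)\le(1+|y|/r)^4\omega(x)$. Also $P_u\omega\le C\omega$ for $u\le r^2$.

A $C^{1,2}$ function $\psi$ on $I\times\mathbb R^3$, where $I=[t_0,t_1]\subset[0,T]$, is *admissible at scale $r$* if
$$|I|\le(1+T)r^2,\qquad|\psi|+r|\nabla\psi|+r^2(|\nabla^2\psi|+|\partial_s\psi|)\le\omega .$$
Time integrals involving such a $\psi$ start at $t_0$.

Let $J_{ij}(t)$ indicate that $i$ and $j$ have annihilated each other by time $t$. Its intensity is $a_ia_jV_\varepsilon(w_{ij})$, and distinct pairs almost surely do not jump together. Define the collision measure $\nu$, its centred version $\lambda$, and the diffusion martingale by
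$$\nu_t(\psi)=\frac1N\sum_{i\ne j}\int_{t_0}^t\psi_s(X_i)\,dJ_{ij},\qquad\lambda_t(\psi)=\nu_t(\psi)-\beta\int_{t_0}^t\langle f_s^2,\psi_s\rangle ds,$$
$$M^{\rm d}_t(\psi)=\frac1N\sum_i\int_{t_0}^ta_i\nabla\psi_s(X_i)\cdot dX_i .$$
Itô's formula and (4) give
$$\big[\langle\eta_s,\psi_s\rangle\big]_{t_0}^t=\int_{t_0}^t\langle\eta_s,(\partial_s+\tfrac12\Delta)\psi_s\rangle ds+M^{\rm d}_t(\psi)-\lambda_t(\psi).\tag{9}$$

### 2.2 Counting estimates

Let $\Xi_i=(X_i(0),B^i)$ and $\mathcal W=(W,(\Theta_{ij}))$. Write $\mathbb E_i$ for integration over $\Xi_i$ alone. The path $X_i$ is a function of $(\mathcal W,\Xi_i)$, and $\tau_{ij}$ is a function of $(\mathcal W,\Xi_i,\Xi_j)$.

Since $\operatorname{div}Q=0$, the Itô and Stratonovich forms of (2) agree, and the flow driven by $(W,B^i)$ preserves Lebesgue measure [Ku, §4.3]. Hence, simultaneously for all $s$ and all $F\ge0$,
$$\mathbb E_iF(X_i(s))\le\Gamma\|F\|_1.\tag{10}$$

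The next lemma is a weak form of the moment inequality for $U$-statistics in [GLZ].

**Lemma 1.** *Fix $m$. For distinct indices $\mathbf i=(i_1,\dots,i_m)$, let $k_{\mathbf i}\ge0$ be a function of $\mathcal W,\Xi_{i_1},\dots,\Xi_{i_m}$. Suppose that $N^{|S|}\mathbb E_Sk_{\mathbf i}\prec b$ for every $S\subset\{i_1,\dots,i_m\}$, including $S=\emptyset$, where $\mathbb E_S=\prod_{i\in S}\mathbb E_i$. Then $\sum_{\mathbf i}k_{\mathbf i}\prec b$.*

*Proof.* Colour the indices independently and uniformly with $m$ colours. The sum is $m^m$ times the average of its restriction to tuples in which $i_a$ has colour $a$ for each $a$. So we may assume the $m$ indices range over disjoint sets.

Let $Y_i$ be the partial sum with $i_m=i$. The $Y_i$ are independent given $\mathcal W$ and the variables of the other colours. Rosenthal's inequality for nonnegative variables gives
$$\Big\|\sum_iY_i\Big\|_{L^p}\le C_p\max_i\big(N\|\mathbb E_iY_i\|_{L^p}+N^{1/p}\|Y_i\|_{L^p}\big).$$
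Repeating this for each colour bounds the $L^p$ norm of the sum by $C_pN^{m/p}\max_{S,\mathbf i}N^{|S|}\|\mathbb E_Sk_{\mathbf i}\|_{L^p}$. Take $p$ large. ∎

Let $\mathbf A_s$ be the $3N\times3N$ covariance matrix of $(dX_i)$. Its diagonal blocks are $\mathrm{Id}$ and its other blocks are $Q_\varepsilon(w_{ij})$. We also use the following:

- $n_2$ is the supremum over $s\le T$ of the number of pairs with $|w_{ij}(s)|<2\rho$.
- $n_3$ is the number of distinct triples $(i,j,k)$ with $|w_{ij}(s)|,|w_{ik}(s)|<2\varepsilon$ at some common time $s\le T$.
- $\kappa_0(w)=(\varepsilon+|w|)^{-1}e^{-|w|/\ell}$, so that $\|\kappa_0\|_1\le C\ell^2$ and $\|\kappa_0\|_\infty=N$.

**Lemma 2.** *Let $\kappa\ge0$ be radial and nonincreasing, and let $I\subset[0,T]$ be an interval. With suprema over $s\le T$:*

1. $\sup_sN^{-1}\sum_i\omega(X_i)\prec1$.
2. $\sup_s\max_iN^{-1}\sum_j\kappa(w_{ij})\prec\|\kappa\|_1+N^{-1}\|\kappa\|_\infty$.
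3. $\sup_sN^{-2}\sum_{i\ne j}\omega(X_i)\kappa(w_{ij})\prec\|\kappa\|_1+N^{-2}r^{-3}\|\kappa\|_\infty$.
4. $\sup_s\|\mathbf A_s\|_{\rm op}\prec N^{1-\gamma}$.
5. $n_2+n_3\prec1$.
6. $N^{-1}\sum_{i\ne j}\int_I\omega(X_i)\,dJ_{ij}\prec|I|+(Nr^3)^{-1}$.
7. $N^{-2}\sum_{i,j,k\ \rm distinct}\int_0^T\omega(X_i)\kappa_0(w_{ik})\,dJ_{ij}\prec\ell^2+(Nr^3)^{-1}$.

*These bounds do not use (7).*

*Proof.* Take a time grid in $[0,T]$ with mesh comparable to $\varepsilon^2/\log^2N$. Let $\Omega_i$ be the event that $X_i$ oscillates by at most $\varepsilon$ on every grid interval. Since $X_i$ is a Brownian motion, $\mathbb P(\Omega_i^c)$ decays faster than any power of $N$. Each left side is at most a power of $N$ times the right side. So we may insert the indicators of the $\Omega_i$ for the particles involved.

For 1–3 it then suffices to treat one grid time, with $\kappa$ replaced by $\kappa^*(w)=\sup_{|v|\le2\varepsilon}\kappa(w+v)$. We have $\|\kappa^*\|_1\le8\|\kappa\|_1+C\varepsilon^3\|\kappa\|_\infty$. The claims follow from Lemma 1, (10) and $r^{-3}\le N$. In 2, fix $i$ and include $\Xi_i$ in $\mathcal W$.

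For 4, use $\|\mathbf A\|_{\rm op}\le1+\max_i\sum_{j\ne i}|Q_\varepsilon(w_{ij})|$. Terms with $|w_{ij}|\ge1$ contribute at most $CN\varepsilon^\gamma$. For the others, apply 2 to $(1+|w|/\varepsilon)^{-\gamma}\mathbf 1_{B_1}$.

For $n_2$, apply Lemma 1 at each grid time, using $N^2\rho^3=1$. For $n_3$, the indicator of the event for one triple is at most the sum over grid times of $\mathbf 1\{|w_{ij}|,|w_{ik}|\le4\varepsilon\}$. Integrating one variable gives at most $C\varepsilon\log^2N$, and integrating two or three gives at most $C\varepsilon^4\log^2N$. So Lemma 1 applies.

For 6, use the kernel $\mathbf 1_{\tau_{ij}\in I}\,\omega(X_i(\tau_{ij}))\le r^{-3}$. At the grid time preceding $\tau_{ij}$ we have $|w_{ij}|\le3\varepsilon$. Summing over grid times, the integral over one variable is at most $Cr^{-3}\varepsilon\log^2N$. The integral over both is at most $C(|I|+\varepsilon^2)\varepsilon\log^2N$. Apply Lemma 1.

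For 7, take $I=[0,T]$ and multiply this kernel by $\kappa_0(w_{ik}(\tau_{ij}))$. If $k\in S$, integrate it first by (10), since $\tau_{ij}$ does not depend on $\Xi_k$. Integrate $i$ and $j$ by summing over grid times. Up to a factor $C\log^2N$, we obtain:

| $S$ | $\emptyset$ | $\{k\}$ | $\{i\}$ or $\{j\}$ | any two | all three |
|---|---|---|---|---|---|
| bound on $\mathbb E_S$ | $Nr^{-3}$ | $\ell^2r^{-3}$ | $r^{-3}$ | $\varepsilon\ell^2r^{-3}$ | $\varepsilon\ell^2$ |

By Lemma 1 the sum is $O_\prec(Nr^{-3}+N^2\ell^2)$. ∎

## 3. The corrector

In a regular model, (3) has a unique minimiser $h$. By standard elliptic theory it is even and $C^2$, takes values in $[0,1]$, and tends to $0$ at infinity. It satisfies
$$A:\nabla^2h=\nabla\cdot(A\nabla h)=-V(1-h),\qquad\beta_N=\int V(1-h).\tag{11}$$
The last identity follows by testing the equation with $h$. We need estimates on $h$ that are uniform in the model.

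**Lemma 3.** *There are $R,C$, depending only on $K$ and $\gamma$, such that for $|w|\ge R$ and $j=0,1$,*
$$\Big|\nabla^j\Big(h-\frac{\beta_N}{4\pi|w|}\Big)\Big|\le C|w|^{-1-j-\gamma}.$$

*Proof.* The function $b=|w|^{-1}-|w|^{-1-\gamma/2}$ satisfies
$$A:\nabla^2b\le-\tfrac\gamma2|w|^{-3-\gamma/2}+C|w|^{-3-\gamma}\le0$$
for large $|w|$. Since $h\le1$, the maximum principle gives $h\le C/|w|$.

The interior $W^{2,4}$ estimate holds with a universal constant for nondivergence operators whose coefficients are uniformly close to $\mathrm{Id}$; see the proof of [GT, Theorem 9.11]. By scaling and Sobolev embedding, for $L\ge L_0(K,\gamma)$,
$$\Big(L^{-3}\int_{L\le|w|\le2L}|\nabla^2h|^4\Big)^{1/4}\le CL^{-3},\qquad\sup_{|w|=L}|\nabla h|\le CL^{-2}.$$
Multiply $h$ by a smooth radial function that vanishes on $B_{L_0}$ and equals $1$ outside $B_{2L_0}$. Call the product $\tilde h$, and put $F=-\Delta\tilde h$. Outside $B_{2L_0}$ we have $F=-Q:\nabla^2h$. So $F$ is even, and its $L^4$ average on the annulus of radius $L$ is $O(L^{-3-\gamma})$. By Liouville's theorem, $\tilde h=F*(4\pi|\cdot|)^{-1}$.

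Let $m=\int F$, and split the convolution at $|y|=|w|/2$. On the inner region, expand the kernel to second order; the linear term vanishes because $F$ is even. On the outer region, use Hölder's inequality on dyadic annuli, noting that $|\cdot|^{-2}\in L^{4/3}_{\rm loc}$. This gives
$$\Big|\nabla^j\Big(\tilde h-\frac m{4\pi|w|}\Big)\Big|\le\frac C{|w|^{3+j}}\int_{|y|\le|w|/2}|y|^2|F|+\frac C{|w|^{1+j+\gamma}}\le \frac C{|w|^{1+j+\gamma}}.$$
By (11), $\beta_N=-\int_{\partial B_L}n\cdot A\nabla h$ for all $L>1$. Letting $L\to\infty$ gives $m=\beta_N$. ∎

Let $h_\varepsilon=h(\cdot/\varepsilon)$. Let $\chi$ be a smooth radial cutoff, equal to $1$ on $B_1$ and supported in $B_2$, and put $\chi_L=\chi(\cdot/L)$. Define
$$g(w)=\chi_\ell(w)\Big(Nh_\varepsilon(w)-\frac\beta{4\pi|w|}\Big)+\beta\int_0^{\ell^2}p_{2u}(w)\,du .$$
Since $\int_0^\infty p_{2u}\,du=(4\pi|w|)^{-1}$, the singularities cancel and $g\in C^2$.

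Write $w=x-y$ and $c=(x+y)/2$. The generator of two free particles is
$$\mathcal L=\tfrac12(\Delta_x+\Delta_y)+Q_\varepsilon(w):\nabla_x\nabla_y=A_\varepsilon:\nabla_w^2+\tfrac14(\mathrm{Id}+Q_\varepsilon):\nabla_c^2 .$$
Let $\psi$ be admissible at scale $r$, and let $\ell^2\le\delta\le r^2$. Set
$$\Pi_u\psi(x,y)=\int p_u(x-z)p_u(y-z)\psi(z)\,dz=p_{2u}(w)\,P_{u/2}\psi(c),$$
$$U_s=\beta\int_{\ell^2}^\delta\Pi_u\psi_s\,du,\qquad H_s(x,y)=g(w)\psi_s(c)+U_s(x,y).$$
These kernels are symmetric, and $\langle\mu\otimes\mu,\Pi_u\psi\rangle=\langle(P_u\mu)^2,\psi\rangle$. Finally, put
$$\kappa_1(w)=(1+|w|/\varepsilon)^{-\gamma}(\ell+|w|)^{-3},\qquad\kappa_2(w)=(\rho+|w|)^{-2}e^{-|w|/\sqrt\delta}.$$
Since $\varepsilon/\ell=\ell^2$, we have $\|\kappa_1\|_1\le C\ell^{2\gamma}$ and $\|\kappa_1\|_\infty=N$.

**Lemma 4.** *With $\omega=\omega(x)$,*
$$|g(w)\psi(c)|\le C\omega\kappa_0,\qquad|U|+r^2|\partial_sU|\le C\omega\,(\ell+|w|)^{-1}e^{-|w|/\sqrt\delta},\tag{12}$$
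$$(\partial_s+\mathcal L)H=-NV_\varepsilon(1-h_\varepsilon)\psi(c)+\beta\Pi_\delta\psi+\partial_sU+O\big(\omega(r^{-2}\kappa_0+\kappa_1)\big),\tag{13}$$
$$\nabla_xH=\mathbf 1_{|w|<\rho}\,N\nabla h_\varepsilon\,\psi(c)+O(\omega\kappa_2),\tag{14}$$
$$H=Nh_\varepsilon\psi(c)+O(\omega/\ell)\qquad\text{for }|w|\le\varepsilon.\tag{15}$$

*Proof.* On $B_\ell$ we have $g=Nh_\varepsilon-\beta G$, where $G=\int_{\ell^2}^\infty p_{2u}\,du$. Here $\Delta G=-p_{2\ell^2}$ and $|\nabla^jG|\le C\ell^{-1-j}$.

On $B_{2\ell}\setminus B_\ell$, put $d=Nh_\varepsilon-\beta/(4\pi|w|)$. Lemma 3 and (7) give $|d|+\ell|\nabla d|\le C\ell^{2\gamma-1}$. By (11),
$$A_\varepsilon:\nabla^2d=Q_\varepsilon:\nabla^2\frac\beta{4\pi|w|}=O(\ell^{2\gamma-3}).$$
Outside $B_\ell$, the last term in the definition of $g$ has Laplacian $\beta p_{2\ell^2}$. It has Gaussian decay at scale $\ell$, as do its derivatives. Together with Lemma 3 and $0\le h\le1$, these facts give
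$$|g|\le\frac{Ce^{-2|w|/\ell}}{\varepsilon+|w|},\qquad|\nabla g-\mathbf 1_{B_\rho}N\nabla h_\varepsilon|\le\frac{Ce^{-2|w|/\ell}}{(\rho+|w|)^2},$$
$$A_\varepsilon:\nabla^2g=-NV_\varepsilon(1-h_\varepsilon)+\beta p_{2\ell^2}+O(\kappa_1e^{-|w|/\ell}).$$
The spare exponential decay lets us replace $\omega(c)$ by $\omega(x)$.

For $j\le2$ and $u\le r^2$ we have $|\nabla^j\Pi_u\psi|\le Cu^{-j/2}\Pi_{2u}|\psi|\le Cu^{-j/2}\omega(x)p_{8u}(w)$. Integrating in $u$ gives
$$|\nabla^jU|\le C\omega\,(\ell+|w|)^{-1-j}e^{-|w|/\sqrt\delta}.$$
The same argument applies to $r^2\partial_sU$. This proves (12) and (15). It also proves (14), because the term $g\nabla\psi$ is $O(\omega\kappa_2)$ by $(r\varepsilon)^{-1}\le\rho^{-2}$.

For (13), use $\frac12(\Delta_x+\Delta_y)U=\beta(\Pi_\delta\psi-\Pi_{\ell^2}\psi)$ and $|Q_\varepsilon||\nabla^2U|\le C\omega\kappa_1$. The terms in which derivatives fall on $\psi(c)$ are $O(r^{-2}\omega\kappa_0)$. So is the mismatch
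$$p_{2\ell^2}(w)\psi(c)-\Pi_{\ell^2}\psi=p_{2\ell^2}(w)(\psi-P_{\ell^2/2}\psi)(c).\qquad∎$$

## 4. The collision identity

Define martingales $m_{ij}=m_{ji}$ by
$$dm_{ij}=a_ia_j\mathbf 1_{|w_{ij}|<\rho}\nabla h_\varepsilon(w_{ij})\cdot dw_{ij}+(1-h_\varepsilon(w_{ij}))\big(dJ_{ij}-a_ia_jV_\varepsilon(w_{ij})\,ds\big).$$
Then $d\langle m_{ij}\rangle=a_ia_j\,q(w_{ij})\,ds$, where, by (3),
$$q=\mathbf 1_{B_\rho}\big(2\nabla h_\varepsilon\cdot A_\varepsilon\nabla h_\varepsilon+V_\varepsilon(1-h_\varepsilon)^2\big),\qquad\|q\|_1\le2\varepsilon\beta_N.\tag{16}$$
The reaction martingale is
$$M^{\rm r}_t(\psi)=\frac1N\sum_{i\ne j}\int_{t_0}^t\psi_s(c_{ij})\,dm_{ij}.$$

**Lemma 5.** *Suppose $|I|\le(1+T)r^2$ and $|\psi|+r|\nabla\psi|\le\omega$. Then*
$$\sup_I|M^{\rm d}(\psi)|+\sup_I|M^{\rm r}(\psi)|\prec N^{-\gamma/2}r^{-3/2}.$$
*This remains true if the two parts of each $dm_{ij}$ are multiplied by bounded predictable scalars. Moreover, if $v_i$ are predictable and $|v_i|\le N^{-2}\omega(X_i)\sum_{j\ne i}\kappa_2(w_{ij})$, then*
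$$\sup_{t\in I}\Big|\sum_i\int_{t_0}^tv_i\cdot dX_i\Big|\prec N^{-\gamma/2}r^{-3/2}(\delta+\ell/r)^{1/2}.$$

*Proof.* We use the Burkholder–Rosenthal inequality, valid for $p\ge2$:
$$\|\sup|M|\|_{L^p}\le C_p\big(\|\langle M\rangle^{1/2}\|_{L^p}+\|\sup|\Delta M|\|_{L^p}\big).$$
By Lemma 2(1,4), $\sup_s d\langle M^{\rm d}\rangle/ds\prec N^{-\gamma}r^{-5}$. This gives the bound on $M^{\rm d}$.

At most $n_2$ pairs have $q(w_{ij})\neq0$ at any time. By the Kunita–Watanabe and Cauchy–Schwarz inequalities,
$$\langle M^{\rm r}\rangle_{t_1}\le\frac{Cn_2}{N^2}\sum_{i\ne j}k_{ij},\qquad k_{ij}=\int_I\mathbf 1_{s<\tau_{ij}}\,\omega(X_i)^2q(w_{ij})\,ds .$$
By (11), the process $h_\varepsilon(w_{ij}(t))\mathbf 1_{t<\tau_{ij}}+\mathbf 1_{t\ge\tau_{ij}}$ is a martingale with values in $[0,1]$. So every moment of its bracket is bounded by a universal constant. This bracket dominates $\int_0^{\tau_{ij}}q(w_{ij})\,ds$, hence $k_{ij}\prec r^{-6}$.

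By (10) and (16), $\mathbb E_ik_{ij}$ and $\mathbb E_jk_{ij}$ are at most $C\varepsilon r^{-6}$, and $\mathbb E_i\mathbb E_jk_{ij}\le C\varepsilon r^{-3}$. Lemma 1 gives $\langle M^{\rm r}\rangle_{t_1}\prec(Nr^3)^{-1}$. The jumps are at most $C(Nr^3)^{-1}$, and the bound on $M^{\rm r}$ follows. Bounded factors change only the constants.

For the last claim, split $\kappa_2\le\kappa_2\mathbf 1_{B_\ell}+\min(\kappa_2,\ell^{-2})$. By Lemma 2(2), uniformly in $s$ and $i$, there are $O_\prec(1)$ particles within distance $\ell$ of $X_i$, and the second piece sums to $O_\prec(N\sqrt\delta)$. Apply Cauchy–Schwarz to the first piece, and then Lemma 2(3) to $\kappa_2^2$. Since $\|\kappa_2^2\|_1\le C\rho^{-1}$ and $\|\kappa_2^2\|_\infty=\rho^{-4}$,
$$\sup_s\sum_i|v_i|^2\prec\frac\delta{Nr^3}+\frac{\rho^{-1}+N^{-2}r^{-3}\rho^{-4}}{N^2r^3}\le\frac{C(\delta+\ell r^{-3})}{Nr^3}.$$
Multiplying by $|I|\sup_s\|\mathbf A_s\|_{\rm op}\prec r^2N^{1-\gamma}$ bounds the bracket. ∎

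Write $(U\mu)_s(x)=\int U_s(x,y)\,\mu_s(dy)$.

**Proposition 6.** *Let $\psi$ be admissible at scale $r$ and let $\ell^2\le\delta\le r^2$. Then*
$$\nu_t(\psi)=\beta\int_{t_0}^t\langle(P_\delta\mu_s)^2,\psi_s\rangle ds+M^{\rm r}_t(\psi)+\mathcal T_t(\mu,\nu)+\mathcal E_t,\tag{17}$$
*where*
$$\mathcal T_t(\mu,\nu)=-\big[\langle\mu_s^{\otimes2},U_s\rangle\big]_{t_0}^t+\int_{t_0}^t\langle\mu_s^{\otimes2},\partial_sU_s\rangle ds-2\nu_t(U\mu).$$
*Moreover, $\sup_I|\mathcal T|\prec\delta$, and*
$$\sup_I|\mathcal E|\prec\ell^{2\gamma}+(N\delta^{3/2})^{-1}+N^{-\gamma/2}r^{-3/2}(\delta+\ell/r)^{1/2}.$$

*Proof.* Write $H_{ij}=H_s(X_i,X_j)$ and $Z=N^{-2}\sum_{i\ne j}a_ia_jH_{ij}$. Itô's formula gives
$$dZ=\frac1{N^2}\sum_{i\ne j}\Big\{a_ia_j\big[(\partial_s+\mathcal L)H_{ij}\,ds+2\nabla_xH_{ij}\cdot dX_i\big]-\Big[H_{ij}+2\sum_{k\ne i,j}a_kH_{ik}\Big]dJ_{ij}\Big\}.\tag{18}$$
Insert (13)–(15), and use
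$$-(1-h_\varepsilon)a_ia_jV_\varepsilon\,ds-h_\varepsilon\,dJ_{ij}=(1-h_\varepsilon)(dJ_{ij}-a_ia_jV_\varepsilon\,ds)-dJ_{ij}.$$
The terms containing $h_\varepsilon$ then add up to $dM^{\rm r}-N^{-1}\sum_{i\ne j}\psi(c_{ij})\,dJ_{ij}$. The $U$-part of the triple sum is exactly $-2\,d\nu(U\mu)$, because $a_i=a_j=0$ at the jump time. This gives (17), where $\mathcal E$ consists of the following terms.

- The $g$-part of $Z_t-Z_{t_0}$, and the time integral of the error in (13). By Lemma 2(3), these are $O_\prec(\ell^{2\gamma}+(Nr^3)^{-1})$.
- The $g$-part of the triple sum. By Lemma 2(7), it is $O_\prec(\ell^2+(Nr^3)^{-1})$.
- The stochastic integral of the error in (14). It is bounded in Lemma 5.
- The error in (15), and the replacement of $\psi(c_{ij})$ by $\psi(X_i)$. Together they are at most $C((N\ell)^{-1}+\varepsilon/r)\,\nu_{t_1}(\omega)\prec\ell^2$, by Lemma 2(6).
- The diagonal terms $i=j$ added to form $\mu^{\otimes2}$. By Lemma 2(1), these are $O_\prec((N\delta^{3/2})^{-1}+(N\ell)^{-1})$.

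Finally, (12) and Lemma 2(2) give
$$\sup_s\max_i\frac{|U\mu(X_i)|+r^2|(\partial_sU)\mu(X_i)|}{\omega(X_i)}\prec\delta .$$
With Lemma 2(1,6), this bounds $\mathcal T$. ∎

## 5. The local law

### 5.1 A first bound

Put $e(u)=u+N^{-\gamma/2}u^{-3/4}$.

**Proposition 7.** *For $\ell^2\le\delta\le1$ and $x_0\in\mathbb R^3$,*
$$\sup_{t\le T}\ \sup_{|x-x_0|\le1}|P_\delta\eta_t(x)|\prec e(\delta).\tag{19}$$
*If $\psi$ is admissible at a scale $r\ge\sqrt\delta$, then*
$$\sup_{t\in I}|\lambda_t(\psi)|\prec e(\delta).\tag{20}$$

*Proof.* Proposition 6, Lemma 5 and (8) give, with the supremum over $t\in I$ included in the error,
$$\lambda_t(\psi)=\beta\int_{t_0}^t\langle(P_\delta\mu_s)^2-(P_\delta f_s)^2,\psi_s\rangle ds+O_\prec(e(\delta)).\tag{21}$$
By Lemma 2(1), $P_\delta\mu_s(x)\prec1$. Thus (19) implies (20).

First fix $(t,x)$. If $N\delta^{3/2}\le\log^2N$, then $e(\delta)\ge1/\log N$, so $P_\delta\eta_t(x)\prec e(\delta)$. Otherwise, use conditional independence, (10), and $e^y\le1+2y$ on $[0,1]$. They give
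$$\mathbb P\big(P_\delta\mu_s(z)>2\Gamma+1\big)\le e^{-N\delta^{3/2}}\le e^{-\log^2N}.$$
Hence
$$\|(P_\delta\mu_s(z))^2-(P_\delta f_s(z))^2\|_{L^p}\le(3\Gamma+1)\|P_\delta\eta_s(z)\|_{L^p}+C_p/N.$$

Take $\psi_s=p_{t-s+\delta}(x-\cdot)$. Split $[0,t]$ into the $O(\log N)$ intervals on which $t-s+\delta\in[2^k\delta,2^{k+1}\delta]$. On each of them, $\psi/C$ is admissible with $r^2=\min(1,2^k\delta)$. By Bernstein's inequality, $\langle\eta_0,\psi_0\rangle\prec N^{-1/2}\delta^{-3/4}$. So (9), (21) and Lemma 5 show that $y(t)=\sup_x\|P_\delta\eta_t(x)\|_{L^p}$ satisfies
$$y(t)\le C_{p,\vartheta}N^\vartheta e(\delta)+\beta(3\Gamma+1)\int_0^ty(s)\,ds .$$
Gronwall's lemma gives the bound at fixed $(t,x)$.

It remains to pass to the supremum. Let $[t',t'']$ be the interval containing $t$ in the grid of Lemma 2, and let $x'\in\varepsilon\mathbb Z^3$ be nearest to $x$. The $a_i$ are nonincreasing, so on $\bigcap_i\Omega_i$,
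$$P_\delta\mu_{t''}(x')-Y\le P_\delta\mu_t(x)\le P_\delta\mu_{t'}(x')+Y,\qquad Y=\frac{C\varepsilon}{N\sqrt\delta}\sum_i\omega_{\sqrt\delta,x'}(X_i(t'))\prec\ell^2.$$
The corresponding variation of $P_\delta f$ is $O(\ell^2)$. So the supremum differs by $O_\prec(\ell^2)$ from a maximum over polynomially many points. ∎

### 5.2 Linearisation of the collision term

From now on, fix
$$\delta=N^{-2\gamma/7},\qquad\text{so that}\qquad N^{-\gamma/2}=\delta^{7/4}.$$
Then $e(\delta)=2\delta$, $\int_0^\delta e\le5\delta^2$, $\ell\le\delta$, and $\ell^{2\gamma}+(N\delta^{3/2})^{-1}\le2\delta^2$.

We use two elementary facts, the second of which follows from Lemma 2(1):
$$\langle\eta,F\rangle=\langle P_v\eta,F\rangle-\frac12\int_0^v\langle P_u\eta,\Delta F\rangle du,\qquad\langle|P_u\eta_s|,\omega\rangle\prec1\quad(0\le u\le r^2).\tag{22}$$

**Proposition 8.** *If $\psi$ is admissible at a scale $r\ge\sqrt\delta$, then*
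$$\sup_{t\in I}\Big|\lambda_t(\psi)-2\beta\int_{t_0}^t\langle\eta_s,f_s\psi_s\rangle ds-M^{\rm r}_t(\psi)\Big|\prec\delta^2+N^{-\gamma/2}r^{-3/2}(\delta+\ell/r)^{1/2}.$$
*For $r=1$ the right side is $O(\delta^2)$.*

*Proof.* Differentiating $\langle f_s^{\otimes2},U_s\rangle$ and using (4) gives the deterministic analogue of (17):
$$\beta\int_{t_0}^t\langle(P_{\ell^2}f)^2,\psi\rangle ds=\beta\int_{t_0}^t\langle(P_\delta f)^2,\psi\rangle ds+\mathcal T_t(f,\beta f^2).$$
By (8), replacing $P_{\ell^2}f$ by $f$ costs $O(\ell^2\log N)$. Subtract this identity from (17). Up to the permitted error, $\lambda_t(\psi)-M^{\rm r}_t(\psi)$ equals
$$\begin{aligned}&2\beta\int_{t_0}^t\langle P_\delta\eta,\psi P_\delta f\rangle ds+\beta\int_{t_0}^t\langle(P_\delta\eta)^2,\psi\rangle ds\\&\quad-\big[\langle\mu+f,U\eta\rangle\big]_{t_0}^t+\int_{t_0}^t\langle\mu+f,(\partial_sU)\eta\rangle ds-2\nu_t(U\eta)-2\lambda_t(Uf).\end{aligned}$$
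The quadratic term is $O_\prec(\delta^2)$ by (19). We treat the others in turn. Put $r_s=\min(r,\sqrt s)$.

*The three terms in which $U$ or $\partial_sU$ acts on $\eta$.* Tile space by cubes $D$ of side $r$, with centres $z_D$. We have $U\eta=\beta\int_{\ell^2}^\delta P_u(\psi P_u\eta)\,du$. So (19) and Minkowski's inequality give
$$\sup_{I\times D}\big(|U\eta|+r^2|(\partial_sU)\eta|\big)\prec\omega(z_D)\int_{\ell^2}^\delta e(u)\,du\le5\,\omega(z_D)\delta^2.$$
By Lemma 2(1,6), $\nu(I\times D)+\sup_s(\mu_s+f_s)(D)\prec r^3$. Since $\sum_Dr^3\omega(z_D)\le C$, these three terms are $O_\prec(\delta^2)$.

*The term $\lambda_t(Uf)$.* Put $\varphi=\delta^{-1}Uf$. By (8),
$$|\varphi|+r_s|\nabla\varphi|+r_s^2(|\nabla^2\varphi|+|\partial_s\varphi|)\le C\omega .$$
Times $s\le\delta$ contribute $O_\prec(\delta)$ to $\lambda_t(\varphi)$, by Lemma 2(6). Split the remaining times into the intervals $I\cap[s_0,2s_0]$ with $s_0=2^k\delta$, $k\ge0$. On each, put $r'=r_{s_0}\ge\sqrt\delta$ and write
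$$\varphi=\int\varphi\;p_{r'^2}(\cdot-z)\,dz .$$
The integrand is $C\omega(z)$ times a function admissible at scale $r'$. By (20), $\sup_t|\lambda_t(\varphi)|\prec\delta$. Hence $\sup_t|\lambda_t(Uf)|\prec\delta^2$.

*The linear term.* By (22),
$$\langle P_\delta\eta,\psi P_\delta f\rangle-\langle\eta,f\psi\rangle=\langle P_\delta\eta,\psi(P_\delta f-f)\rangle+\frac12\int_0^\delta\langle P_u\eta,\Delta(f\psi)\rangle du .$$
Use (8), together with (19) for $u\ge\ell^2$ and (22) for $u<\ell^2$. The right side is then $O_\prec(\delta^2/r_s^2)$. The left side is also $O_\prec(1)$. Finally, $\int_I\min(1,\delta^2/r_s^2)\,ds\le C\delta^2\log N$. ∎

### 5.3 Proof of Theorem (a)

For $\ell^2\le u\le\delta$ we have $e(u)\le2N^{-\gamma/2}u^{-3/4}$, so (19) suffices.

For $\delta\le u\le1$, apply (9) to $p_{t-s+u}(x-\cdot)$, and use Proposition 8 on the dyadic intervals as before. With $F_s=f_s\,p_{t-s+u}(x-\cdot)$, this gives
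$$P_u\eta_t(x)=-2\beta\int_0^t\langle\eta_s,F_s\rangle ds+O_\prec(N^{-\gamma/2}u^{-3/4}).$$
Define
$$y(t)=\sup_x\ \sup_{\ell^2\le u\le1}N^{\gamma/2}u^{3/4}\|P_u\eta_t(x)\|_{L^p},$$
and put $v=\min(u,s)$. By (8), $|F_s|+v|\Delta F_s|\le C\omega$ for a weight of scale $\min(1,\sqrt{t-s+u})$. So (22) gives
$$\|\langle\eta_s,F_s\rangle\|_{L^p}\le\big(Cy(s)+C_{p,\vartheta}N^\vartheta\big)N^{-\gamma/2}v^{-3/4}.$$
Here smoothing times below $\ell^2$ are handled by the second bound in (22), using $\min(1,\ell^2/v)\le N^{-1/2}v^{-3/4}$.

Since $v\ge us/(1+T)$, we obtain
$$y(t)\le C_{p,\vartheta}N^\vartheta+C\int_0^ts^{-3/4}y(s)\,ds .$$
Gronwall's lemma and the grid argument in Proposition 7 finish the proof. ∎

## 6. The sharp rate and the central limit theorem

Put $M=M^{\rm d}-M^{\rm r}$ and $\|\phi\|_{(k)}=\sup_x(1+|x|)^4\sum_{j\le k}|\nabla^j\phi(x)|$.

**Lemma 9.** *We have*
$$\mathbb E\langle M(\psi)\rangle_t\le CN^{-\gamma}(t-t_0)\sup_s\|\psi_s\|_{(1)}^2.$$
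*Suppose in addition that the hypothesis of (c) holds, and that $\psi$ is independent of $N$ and admissible at scale $1$. Then, in probability,*
$$N^\gamma\langle M(\psi)\rangle_t\to\int_{t_0}^t\mathcal Q_s(\psi_s,\psi_s)\,ds .$$

*Proof. The diffusion bracket.* We have
$$\frac{d\langle M^{\rm d}\rangle}{ds}=\frac1N\langle\mu_s,|\nabla\psi|^2\rangle+\frac1{N^2}\sum_{i\ne j}a_ia_j\nabla\psi(X_i)\cdot Q_\varepsilon(w_{ij})\nabla\psi(X_j).$$
Here $N^\gamma|Q_\varepsilon(w)|\le C|w|^{-\gamma}$, and $w_{ij}$ has density at most $\Gamma$. So the expectation is $O(N^{-\gamma})$.

After multiplication by $N^\gamma$, pairs at distance below $L$ contribute $O(L^{3-\gamma})$ in mean. Once they are removed by a smooth cutoff, the kernel converges uniformly to a function in $C_0(\mathbb R^6)$. By (a), $\mu_s\to f_s$ vaguely in probability. Let $N\to\infty$ and then $L\to0$. This gives the two gradient terms of (6).

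*Cross brackets.* Use Cauchy–Schwarz and (16) on $B_{R\varepsilon}$, and Lemma 3 outside it. This gives $\|\sqrt q\|_1\le C\varepsilon\rho=CN^{-5/3}$. For two different unordered pairs, (10) yields
$$\mathbb E\sqrt{q(w_{ij})q(w_{kl})}\le\Gamma^2\|\sqrt q\|_1^2 .$$
So brackets between different pairs contribute $O(N^{-4/3})$ in mean to $d\langle M^{\rm r}\rangle/ds$. Similarly,
$$|\langle M^{\rm d},M^{\rm r}\rangle_t|\le C\sup_s\Big(\frac{d\langle M^{\rm d}\rangle}{ds}\Big)^{1/2}\int_{t_0}^t\frac1N\sum_{i\ne j}\sqrt{q(w_{ij})}\,ds .$$
The first factor is $O_\prec(N^{-\gamma/2})$ and the second has mean $O(N^{-2/3})$. Their product is $o(N^{-\gamma})$ in probability.

*The reaction bracket.* Put $\varphi=\psi^2$. The remaining part of $\langle M^{\rm r}\rangle_t$ is $2\Sigma_t/N$, where
$$\Sigma_t=\frac1N\sum_{i\ne j}\int_{t_0}^ta_ia_j\,\varphi(c_{ij})\,q(w_{ij})\,ds .$$
By (16), $\mathbb E\Sigma_t\le C(t-t_0)\|\psi\|_\infty^2$. Since $\langle M\rangle\le2\langle M^{\rm d}\rangle+2\langle M^{\rm r}\rangle$, this completes the first assertion.

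To identify the limit of $\Sigma_t$, use the kernel $\tilde H=N\chi_\rho(w)h_\varepsilon(w)^2\varphi(c)$. On $B_\rho$, (11) gives
$$A_\varepsilon:\nabla^2(h_\varepsilon^2)=q-V_\varepsilon(1-h_\varepsilon^2).$$
Together with Lemma 3, this yields $|\tilde H|\le C\omega\kappa_0$ and
$$(\partial_s+\mathcal L)\tilde H=N\big(q-V_\varepsilon(1-h_\varepsilon^2)\big)\varphi(c)+O\big(\omega(\kappa_0+\varepsilon\rho^{-4}\mathbf 1_{B_{2\rho}})\big),$$
$$\nabla_x\tilde H=2h_\varepsilon\mathbf 1_{B_\rho}N\nabla h_\varepsilon\,\varphi(c)+O(\omega\kappa_2).$$
Apply (18) to $\tilde H$. The boundary terms, the drift error and the triple sum are $O_\prec(\ell)$, by Lemma 2(3,7). For each pair, the main drift and jump terms combine to
$$a_ia_j\,q\,ds-dJ_{ij}+(1-h_\varepsilon^2)(dJ_{ij}-a_ia_jV_\varepsilon\,ds).$$
All the martingale terms are $O_\prec(N^{-\gamma/2})$ by Lemma 5, used with the bounded factors $2h_\varepsilon$ and $1+h_\varepsilon$. Therefore
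$$\Sigma_t=\nu_t(\varphi)+O_\prec(\ell+N^{-\gamma/2}).$$
By (20), $\nu_t(\varphi)\to\beta\int_{t_0}^t\langle f_s^2,\psi_s^2\rangle ds$. This gives the remaining term of (6). ∎

### 6.1 Expansion at a fixed time

Let $\psi=\psi^{t,\phi}$, so that
$$\psi_s=P_{t-s}\phi-2\beta\int_s^tP_{v-s}(f_v\psi_v)\,dv .$$
Gronwall's lemma and heat kernel smoothing give $\|\psi_s\|_{(1)}\le C\|\phi\|_{(1)}$. Using (8) and $\int_s^T(v-s)^{-1/2}v^{-1/2}dv\le C\log(2+1/s)$, we also get
$$\|\psi_s\|_{(2)}+\|\partial_s\psi_s\|_{(0)}\le C\log(2+1/s)\,\|\phi\|_{(2)}.$$

Put $s_1=\min(\varepsilon,t)$. On each of $[0,s_1]$ and $[s_1,t]$, the function $\psi_{s\vee s_1}$ is $C\log N\,\|\phi\|_{(2)}$ times a function admissible at scale $1$. Apply (9) and Proposition 8 to it. The drift cancels on $[s_1,t]$ by (5), and contributes $O(\varepsilon\log N)\|\phi\|_{(2)}$ on $[0,s_1]$.

For $s\le s_1$, Duhamel's formula gives $\|\psi_s-\psi_{s_1}\|_{(1)}\le C\sqrt\varepsilon\log N\,\|\phi\|_{(2)}$. By Lemma 5 and Bernstein's inequality, we may therefore restore $\psi$ in the martingale and initial terms. We obtain
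$$\langle\eta_t,\phi\rangle=\langle\eta_0,\psi_0\rangle+M_t(\psi)+O_\prec(\delta^2\|\phi\|_{(2)}).\tag{23}$$
The first two terms on the right are centred. This proves the second estimate in (b). By Lemma 9, and since $4/7>11/20$,
$$\|\langle\eta_t,\phi\rangle\|_{L^2}\le CN^{-\gamma/2}\|\phi\|_{(1)}+CN^{-11\gamma/20}\|\phi\|_{(2)}.\tag{24}$$

### 6.2 Proof of Theorem (b)

Let $\phi$ be Schwartz, and put $F_s=\frac12\Delta\phi-2\beta f_s\phi$. By (9) and Proposition 8, with the supremum over $t\le T$ included in the error,
$$\langle\eta_t,\phi\rangle=\langle\eta_0,\phi\rangle+\int_0^t\langle\eta_s,F_s\rangle ds+M_t(\phi)+O_\prec(\delta^2).\tag{25}$$
By (8), $\|F_s\|_{(k)}\le Cs^{-k/2}$ for $k\le2$. Combine (24) with the trivial bound $|\langle\eta_s,F_s\rangle|\le C$, and use $\min(1,y)\le y^{10/11}$. This gives
$$\|\langle\eta_s,F_s\rangle\|_{L^2}\le CN^{-\gamma/2}s^{-10/11}.\tag{26}$$
The right side is integrable in $s$. Now (25), Doob's inequality and Lemma 9 prove (b). ∎

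### 6.3 Proof of Theorem (c)

We use the martingale central limit theorem [EK, Theorem 7.1.4] in the following form. Suppose square-integrable martingales start at $0$ and have jumps bounded by constants tending to $0$. Suppose their predictable brackets converge in probability, at each time, to a continuous deterministic function. Then they converge in Skorokhod space to the continuous Gaussian martingale with that bracket.

Given finitely many pairs $(t_j,\phi_j)$, put $\psi_s=\sum_j\mathbf 1_{s\le t_j}\psi_s^{t_j,\phi_j}$. By (23),
$$N^{\gamma/2}\sum_j\langle\eta_{t_j},\phi_j\rangle=N^{\gamma/2}\big(\langle\eta_0,\psi_0\rangle+M_T(\psi)\big)+O_\prec(N^{-\gamma/14}).$$
Reveal the initial positions one at a time during the time interval $[-1,0]$. The main term is then the final value of a single martingale on $[-1,T]$, with jumps $O(N^{\gamma/2-1})$.

On $[-1,0]$ its bracket converges to $(1+s)\mathbf 1_{\gamma=1}\mathrm{Var}_{f_0}(\psi_0)$. On $[0,s_0]$ its increment has mean $O(s_0)$, by the first part of Lemma 9. On $[s_0,T]$, apply the second part of Lemma 9 between consecutive times $t_j$, and then let $s_0\to0$. The limit is therefore centred Gaussian, with variance
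$$\mathbf 1_{\gamma=1}\mathrm{Var}_{f_0}(\psi_0)+\int_0^T\mathcal Q_s(\psi_s,\psi_s)\,ds .$$
By the Cramér–Wold device, the finite-dimensional distributions converge as claimed.

For tightness, multiply (25) by $N^{\gamma/2}$. The initial term is bounded in $L^2$, the error vanishes, and the martingale has a continuous limit. By (26),
$$\mathbb E\int_0^T|N^{\gamma/2}\langle\eta_s,F_s\rangle|^{21/20}ds\le C .$$
So the integral term is tight in $C([0,T])$, by Hölder's inequality and the Arzelà–Ascoli theorem. Each coordinate is thus tight with continuous limit points, which gives joint tightness. ∎

## 7. Removing the regularity assumption

Let $(Q,V)$ be any model of Section 1.1, and fix $N$. We couple it to a regular model satisfying (7). For large $n$, the covariance $Q^{(n)}$ is smooth, has $Q^{(n)}(0)<\mathrm{Id}$, and satisfies (1) with $2K$. Also $Q^{(n)}\to Q$ uniformly.

**Convergence of $\beta$.** First let $V$ be soft. We have $\mathrm{Id}-Q^{(n)}\ge(1-1/n)A$, which gives $\liminf\beta(Q^{(n)},V)\ge\beta(Q,V)$. Testing with a fixed $h$ gives the reverse inequality for the upper limit.

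Now let $V$ be hard, and put $V^{(m)}=m(1-|w|^2)_+$. Clearly $\beta(Q,V^{(m)})\le\beta(Q,V)$.

For the lower bound, note that $A(w)>0$ when $w\ne0$. Otherwise, for some unit vector $v$, the positive-definite function $v\cdot Qv$ would equal $1$ at $w$. It would then equal $1$ at all integer multiples of $w$, contradicting (1). Hence $A$ is uniformly elliptic on $\{|w|>1/2\}$.

On that set, almost-minimisers for $V^{(m)}$ therefore have a weak subsequential limit, which equals $1$ on $\{1/2<|w|<1\}$. Extended by $1$, it is a competitor for the hard problem. Lower semicontinuity gives $\beta(Q,V^{(m)})\to\beta(Q,V)$.

**Convergence of paths and clocks.** Along the subsequence defining $X$, use Skorokhod's representation to make $X^{(n)}\to X$ locally uniformly, almost surely. Use the same thresholds $\Theta_{ij}$ throughout.

For soft $V$, the integrals defining $\tau_{ij}$ converge locally uniformly. Almost surely, $\Theta_{ij}$ avoids the countably many levels at which the limiting integral is constant on an interval. So the times $\tau_{ij}$ converge in $[0,\infty]$. For hard $V$, the times for $V^{(m)}$ decrease to $\tau_{ij}$, and we take a diagonal sequence.

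In both cases we obtain regular models whose covariances, rates $\beta$, paths and times $\tau_{ij}$ all converge. The counts $n_2$ and $n_3$ are lower semicontinuous in the paths. By Fatou's lemma, $n_2+n_3\prec1$ holds for the given model too.

**Stability of the set of survivors.** Deleting one particle at the outset changes the set of survivors by at most one particle at every time. Indeed, suppose two copies of the system differ by one extra survivor $z$. A pair not containing $z$ acts identically in both. A pair $\{z,y\}$ either does nothing or moves the discrepancy to $y$.

Let $\mathcal D$ be the set of $i$ such that $\tau_{ij}=\tau_{ik}\le T$ for some $j\ne k$. Then $|\mathcal D|\le n_3$. Delete $\mathcal D$ from both the given and the approximating system.

Among the remaining pairs with $\tau\le T$, those sharing a particle have distinct times. Far enough along the approximating sequence, such pairs occur in the same order in both systems. They also precede all pairs with $\tau>T$, whose approximating times exceed $T$. So the same pairs annihilate, at nearby times.

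At a given time $t\le T$, the two reduced systems then differ only through pairs with one common value of $\tau$. There are at most $n_2$ of these. Hence, almost surely, far enough along the sequence,
$$\sup_{t\le T}\#\{i:a_i^{(n)}(t)\ne a_i(t)\}\le2n_3+2n_2 .$$

**Conclusion.** For each $N$, choose a regular model that satisfies (7) and for which, with probability at least $1-e^{-N}$, this inequality holds and all paths are within $N^{-2}$ of the given ones on $[0,T]$. Its empirical measure $\mu'$ satisfies, simultaneously for all $\phi$,
$$\sup_{t\le T}|\langle\mu_t-\mu'_t,\phi\rangle|\le\frac YN\Big(\|\phi\|_\infty+\frac{\|\nabla\phi\|_\infty}N\Big),\qquad Y\prec1 .$$
In (a) this error is $O_\prec((Nr^3)^{-1})$, which is within the stated bound. In (b) and (c) it is $O_\prec(N^{-1})$, which is negligible. Sections 2–6 apply to $\mu'$, so the theorem holds for $\mu$. ∎
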